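\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\def\CC{{\mathbb C}}\def\OO{{\mathbb O}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\ra{\rightarrow}
\def\cO{\mathcal{O}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\fg{\mathfrak{g}}\def\fsl{\mathfrak{sl}}
\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Cartan representations and self-dual Ulrich bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

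\begin{abstract}
A representation of a smooth cubic hypersurface as a linear section of the
$E_6$-invariant Cartan cubic determines a self-dual Ulrich bundle of rank nine.
We prove that this is a bijection, for every smooth cubic of dimension at least
five. This solves the reconstruction problem of Iliev and Manivel. We compute
the self-extensions of these bundles on all smooth sevenfolds, and show that a
smooth cubic eightfold carrying one of them is rational. On a cubic fourfold,
the stable bundles obtained from the Cartan cubic form a Lagrangian submanifold
of their moduli space, which answers a question of Faenzi and Kim.
\end{abstract}

\maketitle

\section{Introduction}

To write the equation of a smooth hypersurface as a linear determinant is the
same as to give an Ulrich line bundle on it. To write it as a linear Pfaffian
is the same as to give a rank two Ulrich bundle with the appropriate determinant
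\cite{beau}. For cubics there is one more expression of this kind, the
determinant of a Hermitian octonionic matrix of order three. It defines the
{\it Cartan cubic} in $\PP^{26}$, and a presentation of a cubic as one of its
linear sections is called a {\it Cartan representation}.

Iliev and Manivel proved that a general cubic sevenfold has a finite, non zero
number of Cartan representations, and that each of them yields a simple and
rigid vector bundle $\cE$ of rank nine, with $\cE^\vee\simeq\cE(-2)$
\cite[Propositions 3.1, 3.3 and Theorem 3.4]{im}. At the end of their Section 3
they ask whether a bundle with all the properties they establish, and possibly
some more, has to come from a Cartan representation, and how the representation
could be recovered from it. These bundles were later studied as Ulrich bundles
by Manivel \cite{man}. Kim and Schreyer obtained them from the syzygies of the
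spinor tenfold \cite{ks}, and Kim studied the cubics whose own Hessian is a
matrix factorization \cite{kim}. As far as we know the question has remained
open, and it was not known that different representations give different bundles.

Our main result, Theorem \ref{main}, is the following: {\it on every smooth
cubic hypersurface of dimension at least five, the Cartan representations are
in bijection with the Ulrich bundles $\cE$ of rank nine such that
$\cE^\vee\simeq\cE(-2)$.} The cubic is not supposed to be general, nor the
bundle to be simple or rigid. The same holds in dimension four, for the bundles
whose duality is symmetric and whose second Chern class has no primitive part.
It fails in dimension three.

The difficulty is that the resolution of $\cE$ only provides a matrix of order
$27$, in which neither $E_6$ nor the octonions can be seen. We use instead the
rank sixteen {\it spinor bundle} $\cS$ of $\cE$. On a cubic fourfold,
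Riemann-Roch forces $H^1(\cS(-2))$ to be non zero. In the spirit of the
constructions of Serre and Horrocks, a class in this group assembles $\cE^\vee$,
$\cS$ and two line bundles into a bundle of rank $27$ with structure group $E_6$.
The main point is that this bundle is trivial. We prove it on a cubic surface,
by excluding every possible Harder-Narasimhan type. The global sections then
form the exceptional Jordan algebra, with its determinant.

It follows that a general cubic sevenfold carries only finitely many self-dual
Ulrich bundles of rank nine, as many as it has Cartan representations, and that
all of them are spherical. The spinor bundle also allows us to extend the
rigidity theorem of \cite{im} to an exact formula valid on every smooth
sevenfold; rigidity fails along a non empty divisor (Theorem \ref{seven}). In
dimension eight, finiteness and rigidity hold without exception, and the
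existence of the bundle implies that the cubic is rational (Theorem \ref{eight}).
In dimension four we answer a question of Faenzi and Kim \cite{fk}
(Corollary \ref{lagr}). Finally, Corollary \ref{matrix} is a version of the
main theorem for symmetric matrices, which also applies to singular cubics in
any number of variables.

We do not compute the number of Cartan representations of a general sevenfold,
and we do not prove that every smooth sevenfold has one. Self-duality cannot be
omitted from the main theorem in dimension four or five. In dimensions six to
eight we show that it is preserved by all deformations (Corollary \ref{closed}),
but we have not been able to decide whether it is automatic.

\medskip\noindent {\it Conventions}. We work over $\CC$. Unless otherwise stated,
$X\subset\PP(L)$ is a smooth cubic of dimension $d\ge 3$, with equation $F$ and
hyperplane class $h$. We let $H^i_*(\cG)=\bigoplus_kH^i(\cG(k))$. Stability means
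slope stability, and slopes are normalized so that $\cO(1)$ has slope one.

\section{Cartan representations and their bundles}

\subsection{The smooth locus of the Cartan cubic}\label{group}

We begin with some classical facts, for which we refer to \cite{adams} and
\cite[Section 3.1]{im}. Let $J=J_3(\OO)$, and let $G\subset GL(J)$ be the
stabilizer of the cubic form $\Det$. This is the simply connected group of type
$E_6$, and its center consists of the cube roots of unity. Its orbits in
$\PP(J)$ are the complement of the Cartan cubic $\cC$, the smooth locus $\cC_0$
of $\cC$, and the Cayley plane, which has codimension ten in $\PP(J)$. We denote
by $\delta(a)\in\Sym^2J^\vee$ the Hessian of $\Det$ at $a$. It is non degenerate
when $\Det(a)\ne0$.

Let $p=\mathrm{diag}(1,1,0)$ and $z=\mathrm{diag}(0,0,1)$. Then
$J=\CC z\oplus S\oplus\CC p\oplus V$, where $V$ and $S$ are the vector and spin
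representations of $Spin_9$, and
\begin{equation}\label{det}
\Det(tz+\sigma+\lambda p+v)=t\big(\lambda^2-(v,v)\big)-\lambda(\sigma,\sigma)
-(v\cdot\sigma,\sigma).
\end{equation}
The tangent hyperplane to $\cC$ at $[p]$ is $t=0$. The Hessian $\delta(p)$ is
proportional to $2t\lambda-(\sigma,\sigma)$, and its kernel is $V$.

The stabilizer of the hyperplane $t=0$ is the parabolic subgroup
$P=(\CC^*\cdot Spin_{10})\ltimes U$. Here $\CC^*$ acts on $\CC z$, $S$,
$\CC p\oplus V$ with weights $4,1,-2$. The radical $U$ is abelian and acts
trivially on $\CC p\oplus V$, and its action on $J/(\CC p\oplus V)$ identifies
it with $\Hom(\CC z,S)$. Since $\CC^*$ contains the center of $Spin_{10}$, the
stabilizer of $[p]$ is
$$H=\Gamma\ltimes U,\qquad\text{where}\quad\Gamma=(\CC^*\times Spin_9)/\pm1 .$$
Thus $\cC_0=G/H$. The group $\Gamma$ is a double cover of $\CC^*\times SO_9$, the
first projection being $(s,g)\mapsto s^2$.

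Consider a $\Gamma$-torsor on $X$ whose associated line bundle is $\cO(1)$. It
defines an orthogonal bundle $\cV$ of rank nine and, through the module $S$, a
{\it spinor bundle} $\cS$ of rank sixteen. If $0,\pm x_1,\ldots,\pm x_4$ are the
Chern roots of $\cV$, we have
\begin{equation}\label{spin}
\cS^\vee=\cS(-1),\quad \End(\cS)=\bigoplus_{k=0}^4\wedge^k\cV,\quad
\ch(\cS)=16\,e^{h/2}\prod_{i=1}^4\cosh\frac{x_i}2 .
\end{equation}
The vector bundle associated with $U$ is $\cS(-2)$. So the liftings of our torsor
to an $H$-torsor are classified by the classes
$$\eta\in H^1(X,\cS(-2)).$$
Each of them defines a vector bundle $\cJ_\eta$ with fiber $J$, endowed with a
cubic form, and with a filtration whose quotients are, starting from the subbundle,
\begin{equation}\label{graded}
\cO(-1)\oplus\cV(-1),\qquad\cS,\qquad\cO(2).
\end{equation}
In particular
\begin{equation}\label{chJ}
c_1(\cJ_\eta)=0,\qquad \ch_2(\cJ_\eta)=9h^2-3c_2(\cV).
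\end{equation}
Let $\cK=\cJ_\eta/\cV(-1)$, and let $\cK_1$ be the kernel of $\cK\ra\cO(2)$. We
get two extensions
\begin{equation}\label{ext}
0\ra\cO(-1)\ra\cK_1\ra\cS\ra0,\qquad 0\ra\cS\ra\cK/\cO(-1)\ra\cO(2)\ra0 .
\end{equation}
The class of the second one is $\eta$. The first one is its dual, up to a twist.
Indeed $\delta(p)$ induces a non degenerate form $\Sym^2\cK\ra\cO(1)$, for which
$\cK_1$ is the orthogonal of $\cO(-1)$.

\subsection{Ulrich bundles}

A vector bundle $\cE$ of rank $r$ on $X$ is {\it Ulrich} if $\cE(-k)$ is acyclic
for $1\le k\le d$, or equivalently if it has a resolution
$$0\ra\cO_{\PP(L)}(-1)^{3r}\ra\cO_{\PP(L)}^{3r}\ra\cE\ra0 .$$
Then $H^i_*(\cE)=0$ for $0<i<d$, and the restriction of $\cE$ to a smooth linear
section is Ulrich. An Ulrich bundle is semistable, and if it is not stable it is
an extension of Ulrich bundles of smaller ranks \cite[Theorem 2.9]{ch}. By
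Grothendieck-Riemann-Roch we have, modulo the primitive part of $H^d(X)$,
\begin{equation}\label{chE}
\ch(\cE(-1))=\frac{3r}{1+2\cosh h}=r\Big(1-\frac{h^2}3+\frac{h^4}{12}-\cdots\Big).
\end{equation}
We say that $\cE$ is {\it self-dual} if $\cE^\vee\simeq\cE(-2)$, and
{\it orthogonal} if this isomorphism can be chosen symmetric. The next lemma is
essentially \cite[Proposition 2.5]{ks}.

\begin{lemm}\label{stable}
If $d\ge5$, an Ulrich bundle $\cE$ of rank nine is stable, and
$c_2(\cE(-1))=3h^2$. If it is self-dual, it is orthogonal.
\end{lemm}

\proof Here $H^4(X,\ZZ)=\ZZ h^2$. For an Ulrich bundle of rank $r$ twisted by
$\cO(-1)$, formula (\ref{chE}) gives $c_2=\frac r3h^2$ and, on a five dimensional
section, $c_4=\frac{r(r-9)}{18}h^4$. So $r$ is divisible by three and $r\ne3$.
Stability in rank nine follows. A self-duality of a simple bundle is symmetric
or skew-symmetric, and the second case cannot occur in odd rank. \qed

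\medskip
A {\it Cartan representation} of $X$ is a linear map $A:L\ra J$ such that
$\Det\circ A=F$. Two of them are {\it equivalent} if they differ by an element of
$G$. In other words, we consider the $G$-orbits in the fiber over $F$ of the map
$$\Phi:\Hom(L,J)\ra\Sym^3L^\vee,\qquad A\mapsto\Det\circ A .$$
When $X$ has no automorphisms, these are the linear sections of $\cC$ isomorphic
to $X$, counted modulo $G$ as in \cite{im}. By \cite[Proposition 3.1]{im}, $\Phi$
is dominant for $d=7$, hence for $d\le7$.

Since $X$ is smooth, $A$ is injective and maps $X$ into $\cC_0$; in particular
$d\le8$. The symmetric matrix $\delta(Ax)$ has corank nine along $X$ and its
determinant is proportional to $F^9$. Its cokernel is therefore an Ulrich bundle
of rank nine, the {\it Cartan bundle} $\cE_A$:
\begin{equation}\label{res}
0\ra J\otimes\cO_{\PP(L)}(-1)\stackrel{\delta\circ A}{\longrightarrow}
J^\vee\otimes\cO_{\PP(L)}\ra\cE_A\ra0 .
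\end{equation}
Pulling back $G\ra G/H$ by $A$, we get an $H$-torsor as in \ref{group}, with a
class $\eta_A$. The bundle $\cJ_{\eta_A}$ is $J\otimes\cO_X$, the inclusion of
$\cO(-1)$ is $A$, and $\cV(-1)$ is the kernel of the Hessian. Thus $\cE_A=\cV(1)$
is orthogonal, and $c_2(\cV)=3h^2$ by (\ref{chJ}). Moreover $\eta_A\ne0$, since
$\cO(2)$ is not a direct factor of a trivial bundle.

\subsection{The cohomology of the spinor bundle}

The derivatives of $\Det$ restrict by $A$ to quadrics on $L$. This defines a map
$q:J\ra\Sym^2L^\vee$, and we let
$$R=\Sym L^\vee/(q(J)).$$
The differential $d\Phi_A$ is the multiplication map
$L^\vee\otimes J\ra\Sym^3L^\vee$, so its cokernel is $R_3$.

\begin{prop}\label{cohS}
For the spinor bundle of a Cartan representation:
\begin{enumerate}
\item $H^1(\cS(k))=R_{k+2}$, compatibly with the module structures;
\item $H^i_*(\cS)=0$ for $2\le i\le d-2$;
\item $H^0(\cS)=\ker q$ and $H^0(\cS(1))=\ker d\Phi_A$.
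\end{enumerate}
In particular $H^1(\cS(-2))$ is the line generated by $\eta_A$.
\end{prop}

\proof Restricting (\ref{res}) to $X$, we get exact sequences
$$0\ra\cE_A(-2)\ra J\otimes\cO\ra\cK\ra0,\qquad
0\ra\cK(-1)\ra J^\vee\otimes\cO\ra\cE_A\ra0 .$$
By the first one, $H^0_*(\cK)$ is generated by $J$, with no relations in degree
at most one. By the second one $H^i_*(\cK)=0$ for $0<i<d$, since $J^\vee$
generates $H^0_*(\cE_A)$. The map $\cK\ra\cO(2)$ is induced by $q$, and $F$
belongs to the ideal generated by $q(J)$. Hence $H^1(\cK_1(k))=R_{k+2}$, and
$H^i_*(\cK_1)=0$ for $2\le i<d$. Moreover $H^0(\cK_1)=\ker q$, and
$H^0(\cK_1(1))=\CC A\oplus\ker d\Phi_A$ since $d\Phi_A(A)=3F$. We conclude with
the first sequence in (\ref{ext}). \qed

\section{The reconstruction theorem}

We have seen that Cartan bundles are Ulrich and orthogonal, and we have computed
their second Chern class. These properties characterize them.

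\begin{theo}\label{main}
Let $X$ be a smooth cubic hypersurface of dimension $d\ge4$. Then $A\mapsto\cE_A$
is a bijection from the set of equivalence classes of Cartan representations of
$X$, to the set of isomorphism classes of orthogonal Ulrich bundles $\cE$ of rank
nine with $c_2(\cE(-1))=3h^2$.

If $d\ge5$, these are exactly the self-dual Ulrich bundles of rank nine.
\end{theo}

\proof The last assertion is Lemma \ref{stable}. Let $\cE$ be a bundle as in the
first one, and let $\cV=\cE(-1)$.

\medskip {\bf A.} We first show that $(\cO(1),\cV)$ comes from a $\Gamma$-torsor,
unique up to isomorphism. Two non degenerate symmetric forms on $\cV$ differ by
a self-adjoint automorphism $f$. Since $f$ has a square root which is a
polynomial in $f$, they are isometric. As $X$ is simply connected and
$O_9=SO_9\times\{\pm1\}$, the bundle $\cV$ determines an $SO_9$-torsor up to
isomorphism.

The obstruction to lifting $(\cO(1),\cV)$ to the double cover $\Gamma$ is
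$h+w_2(\cV)$ in $H^2(X,\ZZ/2)=\{0,h\}$. But $w_2(\cV)^2$ is the reduction of
$c_2(\cV)$ modulo two, and $c_2(\cV)h^{d-2}=9$ is odd. So $w_2(\cV)=h$ and the
lifting exists. It is unique because $H^1(X,\ZZ/2)=0$. In particular $\cE$ has a
well defined spinor bundle $\cS$.

\medskip {\bf B.} This implies injectivity. If $\cE_A\simeq\cE_{A'}$, we can
identify the two $\Gamma$-torsors. By Proposition \ref{cohS}, the non zero classes
$\eta_A$ and $\eta_{A'}$ are proportional. The central subgroup $\CC^*$ of
$\Gamma$ acts on $U$ with weight $-3$, so the two $H$-torsors are isomorphic. The
induced automorphism of the trivial $G$-torsor is a morphism from $X$ to $G$,
hence a constant $g$. It maps one subbundle $\cO(-1)\subset J\otimes\cO$ to the
other, so that $gA=cA'$ for some scalar $c$. Then $c^3=1$, and $c$ belongs to $G$.

\medskip {\bf C.} Surjectivity relies on the following statement, which will be
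proved in the next section.

\begin{prop}\label{trivial}
If $\eta\in H^1(X,\cS(-2))$ is non zero, the vector bundle $\cJ_\eta$ is trivial.
\end{prop}

Let us deduce that $\cE$ is a Cartan bundle as soon as such a class exists. The
cubic form on the trivial bundle $\cJ_\eta$ has constant coefficients, so we can
identify $\cJ_\eta$ with $J\otimes\cO$, endowed with $\Det$. The subbundle
$\cO(-1)$ defines a linear map $A:L\ra J$. By construction, for $x\in X$ the
point $[Ax]$ belongs to $\cC_0$, and the kernel of $\delta(Ax)$ is the fiber of
$\cV(-1)=\cE^\vee$. In particular $\Det\circ A=cF$ for some scalar $c$. If $c\ne0$
we can rescale $A$, and we get a Cartan representation with $\cE_A\simeq\cE$.

Suppose that $c=0$. The points of $\PP(L)$ that $A$ does not map to $\cC_0$ form a
closed subset disjoint from $X$, hence a finite set. A general $\PP^3$ avoids it.
So the restriction of $\cV$ to the surface $\Sigma=X\cap\PP^3$ extends to a
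self-dual bundle $\tilde\cV$ on $\PP^3$. Since $H^1_*(\Sigma,\cV)=0$,
multiplication by $F$ is surjective on $H^1_*(\tilde\cV)$, which must vanish. By
duality $H^2_*(\tilde\cV)=0$, and by Horrocks' criterion $\tilde\cV$ is a sum of
line bundles. Its degree being zero, this contradicts $H^0(\Sigma,\cV)=0$.

\medskip {\bf D.} It remains to prove that $H^1(X,\cS(-2))\ne0$. Suppose first
that $d=4$. By (\ref{chE}) and the hypothesis on $c_2$, we have
$\sum x_i^2=-3h^2$ and $\sum x_i^4=9h^4$. Since
$\log\cosh(x/2)=x^2/8-x^4/192+\cdots$, formula (\ref{spin}) gives
$$\ch(\cS(-2))=16\exp\Big(-\frac32h-\frac38h^2-\frac{9}{192}h^4\Big).$$
On the other hand $T_X=6\cO(1)-\cO-\cO(3)$ in K-theory, so
$$\mathrm{td}(X)=\exp\Big(\frac32h+\frac18h^2-\frac{5}{192}h^4\Big).$$
As $h^4=3$, we obtain
$$\chi(\cS(-2))=48\Big(\frac1{32}-\frac{14}{192}\Big)=-2 .$$
The bundle $\cS(-2)$ is its own Serre dual, so this Euler characteristic is
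$2h^0-2h^1+h^2$. Therefore $h^1\ne0$.

If $d\ge5$ we use induction. On a smooth hyperplane section $Y$, the bundle $\cE$
restricts to a Cartan bundle, with spinor bundle $\cS_{|Y}$. By Proposition
\ref{cohS} we have $H^2_*(Y,\cS)=0$. So $H^2(X,\cS(k-1))$ surjects onto
$H^2(X,\cS(k))$ for all $k$. These groups vanish for $k\ll0$, hence for all $k$.
Therefore $H^1(X,\cS(-2))$ surjects onto $H^1(Y,\cS(-2))=\CC$. \qed

\medskip\noindent {\it Remark}. The proof gives the recipe asked for in
\cite{im}. The space $H^1(\cS(-2))$ is a line. For a generator $\eta$, the
space $H^0(\cJ_\eta)$ with its cubic form is $(J,\Det)$, and the subbundle
$\cO(-1)$ is the embedding of $X$ in the Cartan cubic.

\medskip\noindent {\it Remark}. The theorem is false for a general cubic
threefold. The stack of its Cartan representations has dimension $135-35-78=22$,
and its map to the stack of $SO_9$-bundles is injective on automorphism groups,
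since $H^0(\cE_A)=J^\vee$. At a Cartan bundle $H^3(\wedge^2\cV)=0$ by
semistability, so the latter stack has dimension at least $-\chi(\wedge^2\cV)=27$.
As the Ulrich condition is open, there are other orthogonal Ulrich bundles.

Similarly, self-duality is needed on a general fivefold. There the Cartan bundles
depend on $189-84-78=27$ parameters, while $\chi(\End\cE)=-27$. Moreover
$H^5(\End\cE)=0$, and $H^3(\End\cE)$ is dual to $H^2((\End\cE)(-4))$, which by
(\ref{res}) is a quotient of $H^0((\End\cE)(-1))=0$. So $\cE$ has at least $28$
moduli. For fourfolds see Corollary \ref{lagr}.

\section{$E_6$-bundles on cubic surfaces}

In this section we prove Proposition \ref{trivial}. We keep the same notations,
and we let $\cJ=\cJ_\eta$. By (\ref{chJ}), $c_1(\cJ)$ and $\ch_2(\cJ)$ vanish, so
the problem is to show that $\cJ$ is semistable.

\subsection{Restriction to a surface}

\begin{lemm}\label{restrict}
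Let $\Sigma$ be a general two dimensional linear section of $X$.
\begin{enumerate}
\item The restrictions of $\cV$ and $\cS$ to $\Sigma$ are semistable, of slopes
$0$ and $\frac12$.
\item The restriction of $\eta$ to $\Sigma$ is non zero.
\item The first Chern classes of the terms of the Harder-Narasimhan filtrations
of $\cJ_{|\Sigma}$ and $\cJ^\vee_{|\Sigma}$ belong to $\ZZ h$.
\end{enumerate}
\end{lemm}

\proof On any smooth plane section of $X$, the bundle $\cV$ has degree zero and no
sections. The curve being elliptic, $\cV$ is semistable on it. So are its
exterior powers, hence $\End(\cS)$ by (\ref{spin}), hence $\cS$. This implies (1).

Any hyperplane section $Y$ of $X$ has isolated singularities, so its smooth plane
sections cover a dense subset, and $H^0(Y,\cS(-2))=0$. Multiplication by any non
zero linear form is therefore injective from $H^1(\cS(-3))$ to $H^1(\cS(-2))$,
and its image is the kernel of the restriction to the corresponding hyperplane.
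These images form a subbundle $H^1(\cS(-3))\otimes\cO(-1)$ of a trivial bundle on
$\PP(L^\vee)$. This subbundle has no sections, so its general fiber does not
contain $\eta$. We get (2) by repeating the argument.

The total space of the family of sections of $X$ by three dimensional linear
spaces is a Grassmann bundle over $X$, and $\mathrm{Pic}(X)=\ZZ h$. So the Picard
group of the generic member, over the function field of the Grassmannian, is
generated by $h$. Now (3) follows from the existence of relative
Harder-Narasimhan filtrations \cite[Theorem 2.3.2]{hl}. \qed

\medskip
Until \ref{endproof} we work on $\Sigma$. For a vector bundle $\cG$ of rank $r$,
\begin{equation}\label{RR}
\chi(\cG(-1))=r-\tfrac12c_1(\cG)h+\ch_2(\cG),\qquad h^2(\cG(-1))=h^0(\cG^\vee).
\end{equation}
We will use the following remark twice. Suppose that the $G$-torsor of $\cJ$ is
reduced to a parabolic subgroup $Q$ outside a finite set. The induced torsor
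under the Levi quotient $M$ extends to $\Sigma$, since $M$ is reductive
\cite[Th\'eor\`eme 6.13]{cts}. A $Q$-stable filtration of $J$ whose quotients are
$M$-modules defines a filtration of $\cJ$ by saturated subsheaves. The double
duals of its quotients are the vector bundles associated with the $M$-torsor.
Let $\mathrm{gr}\,\cJ$ be their sum. Passing to the double dual does not decrease
$\ch_2$, so
\begin{equation}\label{gr}
\ch_2(\mathrm{gr}\,\cJ)\ge\ch_2(\cJ)=0 .
\end{equation}

\subsection{Two vanishing statements}

\begin{lemm}\label{vanish}
We have $H^0(\Sigma,\cJ^\vee(-1))=0$ and $H^0(\Sigma,\cJ(-1))=0$.
\end{lemm}

\proof There are no non zero maps from $\cV(-1)$, $\cS$ or $\cO(2)$ to $\cO(-1)$:
for the first bundle this is the Ulrich condition $H^0(\cV)=0$, and for the other
two it follows from semistability. A non zero map $\cJ\ra\cO(-1)$ would thus
factor through $\cK$, and be non zero on the subbundle $\cO(-1)$. It would split
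the first extension in (\ref{ext}), contrary to Lemma \ref{restrict}(2).

Now let $y$ be a non zero section of $\cJ(-1)$. The gradient of the cubic form at
$y$ is a section of $\cJ^\vee(-2)$, hence is zero. So $y$ takes its values in the
cone over the Cayley plane. Let $\cL\subset\cJ$ be the saturation of the image of
$y:\cO(1)\ra\cJ$, and let $l=c_1(\cL)$. By semistability of the quotients
(\ref{graded}), the composition $\cO(1)\ra\cL\ra\cO(2)$ is non zero. Therefore
$l=2h-D$, where $D$ is an effective divisor contained in a plane section. It is
empty, a line, a conic or a cubic, and in all cases $D^2+Dh\ge0$.

Outside a finite set, $\cL$ reduces the structure group to the stabilizer of
$[z]$, whose Levi quotient is $\CC^*\cdot Spin_{10}$. The quotients of the
corresponding filtration of $\cJ$ have ranks $1,16,10$. Their Chern roots are
$$l,\qquad \tfrac14l+\tfrac12(\pm u_1\pm\cdots\pm u_5),\qquad -\tfrac12l\pm u_i,$$
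with a parity condition on the signs in the middle. If $s=\sum u_i^2$, inequality
(\ref{gr}) reads $\frac94l^2+3s\ge0$. Let $\cG\subset\cJ^\vee$ be the dual of the
rank ten quotient. Then $c_1(\cG)=5l$ and $\ch_2(\cG)=\frac54l^2+s\ge\frac12l^2$.
Hence
$$\chi(\cG(-1))\ge10-\tfrac52\,lh+\tfrac12\,l^2=1+\tfrac12(D^2+Dh)>0 .$$
But $H^0(\cG(-1))=0$ by the first part. Moreover the quadratic form $\delta(z)$
gives $\cG^\vee\simeq\cG\otimes\cL^{-1}\subset\cG(-1)$, so that $H^2(\cG(-1))=0$
by (\ref{RR}). This is a contradiction. \qed

\subsection{Semistability}

\begin{lemm}\label{semistable}
The bundle $\cJ_{|\Sigma}$ is semistable.
\end{lemm}

\proof We number the nodes of the Dynkin diagram as in Bourbaki: they form a
chain $1,3,4,5,6$, with the node $2$ attached to $4$. The highest weights of $J$
and $J^\vee$ are $\omega_1$ and $\omega_6$. We identify weights and coweights by
the scalar product for which roots have square two. The $27$ weights $w$ of $J$
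then satisfy $\sum_w(w,x)^2=6|x|^2$.

Suppose that $\cJ$ is not semistable, and consider the canonical reduction of its
$G$-torsor \cite{aab}. This is a reduction to a standard parabolic subgroup,
outside a finite set. Its type is a non zero rational coweight
$\tau=\sum\tau_i\omega_i$ with $\tau_i\ge0$, and the diagram of the Levi quotient
$M$ consists of the nodes where $\tau_i=0$. The $M$-torsor is semistable. So the
bundle $\cW$ associated with an irreducible $M$-module $W$ is semistable
\cite[Theorem 3.18]{rr}, and its slope is $(\tau,w)$ for any weight $w$ of $W$. In
particular the Harder-Narasimhan filtrations of $\cJ$ and $\cJ^\vee$ are given by
the eigenvalues of $\tau$.

\medskip {\bf A.} We first bound the discriminants from above. For a bundle of
rank $r$, let $\Delta=c_1^2/2r-\ch_2$. For each simple factor $M_j$ of $M$, let
$-k_j$ be the characteristic number of the $M$-torsor defined by the invariant
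form $\frac12|x|^2$ on the Cartan subalgebra of $M_j$. For $W$ irreducible,
$$\Delta(\cW)=\sum_jI_j(W)\,k_j,$$
where $I_j(W)$ is defined by $\sum_w(w,x)^2=I_j(W)|x|^2$ on this subalgebra. It
is equal to one for the standard representation of a factor of type $A$, or its
dual. Bogomolov's inequality for the adjoint bundle of $M_j$ gives $k_j\ge0$.
If $\cW$ has slope $\mu$, the Hodge index theorem gives
$c_1(\cW)^2/2r\le\frac32r\mu^2$. Summing over the irreducible components of $J$,
we deduce from (\ref{gr}) that $0\le9|\tau|^2-6\sum k_j$, that is
\begin{equation}\label{upper}
\sum_jk_j\le\frac32|\tau|^2 .
\end{equation}

\medskip {\bf B.} Then we bound them from below. Let $\cG\subset\cJ^\vee$ and
$\cG'\subset\cJ$ be the maximal destabilizing subsheaves. They are reflexive, so
they are the bundles associated with the irreducible $M$-modules of highest
weights $\omega_6$ and $\omega_1$. Their slopes $m=(\tau,\omega_6)$ and
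$m'=(\tau,\omega_1)$ are positive. Since $\cJ^\vee$ is filtered by semistable
bundles of slopes $-2,-\frac12,1$, we have
$$m\le1 .$$
Let $r,r'$ be the ranks of $\cG,\cG'$. By Lemma \ref{restrict}(3) we have
$c_1(\cG)=rmh$, with $rm$ an integer. By Lemma \ref{vanish}, $H^0(\cG(-1))=0$, so
$r\ge2$. By semistability $H^0(\cG^\vee)=0$, so $\chi(\cG(-1))\le0$. The same
applies to $\cG'$, and (\ref{RR}) yields
\begin{equation}\label{lower}
\Delta(\cG)\ge r\,\pi(m),\qquad\Delta(\cG')\ge r'\pi(m'),
\end{equation}
where $\pi(x)=1-\frac32x+\frac32x^2\ge\frac58$.

\medskip {\bf C.} Now we compare these bounds. Since $r,r'\ge2$, we have
$\tau_1=\tau_6=0$. For the other nodes, the inverse of the Cartan matrix gives
$$\begin{array}{c|cccc}
i&2&3&4&5\\ \hline
|\omega_i|^2&2&10/3&6&10/3\\
(\omega_i,\omega_6)&1&4/3&2&5/3
\end{array}$$
In each case $|\omega_i|\le\sqrt2\,(\omega_i,\omega_6)$. So $|\tau|\le\sqrt2\,m$,
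and (\ref{upper}) implies that
$$\sum_jk_j\le3m^2 .$$

If $\tau_3=\tau_4=\tau_5=0$, then $M$ has a single simple factor, of type $A_5$,
and $r=6$. Then
$$\sum_jk_j=\Delta(\cG)\ge6\pi(m)=3m^2+3(2-3m+2m^2)>3m^2 .$$

Otherwise, the nodes $1$ and $6$ belong to different components of the diagram of
$M$. The component of the node $1$ is $\{1\}$, $\{1,3\}$, $\{1,3,4\}$ or
$\{1,3,4,2\}$. It is of type $A$, with $1$ as an end, and symmetrically for the
node $6$. So $\Delta(\cG)$ and $\Delta(\cG')$ are the numbers $k_j$ of two
different factors, and
$$\sum_jk_j\ge2\pi(m)+2\pi(m')\ge3m^2-3m+\frac{13}4>3m^2,$$
because $m\le1$. In both cases we have reached a contradiction. \qed

\subsection{End of the proof}\label{endproof}

By Lemma \ref{vanish} and Serre duality, $H^2(\Sigma,\cJ)=0$. Thus
$h^0(\Sigma,\cJ)\ge\chi(\Sigma,\cJ)=27$. By Lemma \ref{semistable}, the subsheaf
generated by the global sections has degree at most zero. A globally generated
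torsion free sheaf with this property is trivial. So this subsheaf is $\cO^{27}$,
and it is equal to $\cJ_{|\Sigma}$ since $\det\cJ$ is trivial.

Finally we go back to $X$ through a chain of smooth linear sections. Suppose that
$\cJ$ is trivial on a hyperplane section $Y$ of $Y'$, with $\dim Y\ge2$. Then
$H^1_*(Y,\cJ)=0$, so $H^1(Y',\cJ(k-1))$ surjects onto $H^1(Y',\cJ(k))$ for all
$k$, and $H^1_*(Y',\cJ)=0$. The trivialization therefore extends to a map
$\cO_{Y'}^{27}\ra\cJ_{|Y'}$, whose determinant is a non zero constant. This
proves Proposition \ref{trivial}, and completes the proof of Theorem
\ref{main}. \qed

\section{Applications}

\subsection{Deformations}

In \cite{im}, the cohomology of $\End\cE_A$ is computed for a general sevenfold
by means of Bott's theorem on the Cayley plane. The spinor bundle gives another
approach, which applies to any smooth section. Let $\fg$ be the Lie algebra of $G$.

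\begin{prop}\label{end}
Let $A$ be a Cartan representation, and let $\cE=\cE_A=\cV(1)$. If $d\ge5$, the
stabilizer of $A$ in $\fg$ is zero, and
$$h^1(\wedge^2\cV)=\dim\ker d\Phi_A-78,\qquad H^2(\wedge^2\cV(k))=R_{k+3}.$$
Moreover $h^1(\wedge^2\cV(-1))\le\dim\ker q$. If $d\ge6$, then
$H^1_*(\Sym^2\cV)=0$.
\end{prop}

\proof The Lie algebra of $P$ defines a subbundle $\cP$ of $\fg\otimes\cO$, with
exact sequences
\begin{gather*}
0\ra\cP\ra\fg\otimes\cO\ra\cS(1)\ra0,\\
0\ra\cS(-2)\ra\cP\ra\wedge^2\cV\oplus\cV\oplus\cO\ra0 .
\end{gather*}
We have $H^0(\cS(-2))=H^0(\cV)=0$, and $H^0(\wedge^2\cV)=0$ since $\cV$ is simple.
The factor $\cO$ comes from the center of $\Gamma$, which acts non trivially on
$U$. So the coboundary maps $H^0(\cO)$ isomorphically onto
$H^1(\cS(-2))=\CC\eta_A$. Hence $H^0(\cP)=0$, and this space contains the
stabilizer of $A$. Using Proposition \ref{cohS}, we also get
$$H^1(\wedge^2\cV)=H^1(\cP)=H^0(\cS(1))/\fg,$$
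and $H^1(\wedge^2\cV(-1))$ is a quotient of $H^1(\cP(-1))=H^0(\cS)$. Finally,
$$H^i(\wedge^2\cV(k))=H^i(\cP(k))=H^{i-1}(\cS(k+1))\qquad\text{for }2\le i\le d-3 .$$
This proves the assertions about $\wedge^2\cV$, and shows that
$H^3_*(\wedge^2\cV)=0$ if $d\ge6$.

Consider now the symmetric square of the resolution (\ref{res}), which is the
following complex on $\PP(L)$, in degrees $-2,-1,0$:
$$C^\bullet:\quad\wedge^2J\otimes\cO(-2)\ra J\otimes J^\vee\otimes\cO(-1)\ra
\Sym^2J^\vee\otimes\cO .$$
The exchange of the factors acts on
$\mathcal{T}or_1(\cE,\cE)=\cE\otimes\cE(-3)$ with an extra sign. So the cohomology
sheaves of $C^\bullet$ are $\wedge^2\cE(-3)$ in degree $-1$ and $\Sym^2\cE$ in
degree $0$. We get a long exact sequence
\begin{equation}\label{period}
H^{i+1}_*(\wedge^2\cE(-3))\ra\mathbb{H}^i_*(C^\bullet)\ra H^i_*(\Sym^2\cE)\ra
H^{i+2}_*(\wedge^2\cE(-3)).
\end{equation}
As $\mathbb{H}^i_*(C^\bullet)=0$ for $1\le i\le d-2$, the last assertion follows. \qed

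\begin{coro}\label{closed}
Consider a connected family of pairs $(X_s,\cE_s)$, where $X_s$ is a smooth cubic
of dimension at least six and $\cE_s$ is an Ulrich bundle of rank nine. If one of
the $\cE_s$ is a Cartan bundle, then all of them are.
\end{coro}

\proof The $\cE_s$ are stable, so a non zero section of $(\Sym^2\cE_s)(-2)$ is a
self-duality. By Theorem \ref{main}, $\cE_s$ is a Cartan bundle if and only if
such a section exists. This is a closed condition. It is also open, because
$H^1$ of the same bundle then vanishes by Proposition \ref{end}. \qed

\subsection{Sevenfolds}

\begin{theo}\label{seven}
Let $\cE$ be a self-dual Ulrich bundle of rank nine on a smooth cubic sevenfold
$X$. Let $A$ be the corresponding Cartan representation, and let
$e=\dim\mathrm{coker}\,d\Phi_A$.
\begin{enumerate}
\item The numbers $h^i(\End\cE)$ are $1,e,e,1,0,0,0,0$.
\item If $X$ is general, there is a finite, non zero number of such bundles,
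equal to the number of classes of Cartan representations, and $e=0$ for all of them.
\item Among the maps $A$ that define a smooth sevenfold, those with $e>0$ form a
non empty divisor.
\end{enumerate}
\end{theo}

\proof The kernel of $d\Phi_A$ has dimension $243-165+e=78+e$. So
$h^1(\End\cE)=e$ by Proposition \ref{end}, and $h^0(\End\cE)=1$ by stability. The
bundle $\cE(-1)$ belongs to $\langle\cO,\ldots,\cO(5)\rangle^\perp$, which is a
Calabi-Yau category of dimension three \cite[Corollary 4.3]{kuz}. Hence
$h^i=h^{3-i}$, and (1) follows.

Since $\Phi$ is dominant, its general fiber is non empty, of dimension $78$, and
$d\Phi$ is surjective along it. The $G$-orbits in this fiber have dimension $78$,
so there are finitely many of them. With Theorem \ref{main} this gives (2).

The locus in (3) is defined by the determinant of the map
$\Hom(L,J)/\fg A\ra\Sym^3L^\vee$, between bundles of rank $165$. We only need to
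show that it is not empty. Under $SL_2\times SL_6$ we have $J=J_+\oplus J_-$, with
$J_+=\wedge^2(\CC^6)^\vee$ and $J_-=\CC^2\otimes\CC^6$, and for suitable
normalizations
$$\Det(\omega,u,v)=\mathrm{Pf}(\omega)+\omega(u,v).$$
Write $L=L_+\oplus L_-$, with dimensions six and three, and let $A$ be the sum of
two general maps $A_\pm:L_\pm\ra J_\pm$. We claim that $X$ is smooth. At a point
$x$ outside $\PP(L_+)\cup\PP(L_-)$, the evaluation $A\mapsto Ax$ is onto $J$, and
Bertini's theorem applies since the Cayley plane has codimension ten. The section
of $X$ by $\PP(L_+)$ is a general Pfaffian fourfold, which is smooth. On the plane
$\PP(L_-)$, the bivector $u\wedge v$ never vanishes, and is never orthogonal to
the general six dimensional space $A_+(L_+)$. This proves the claim.

The part of $d\Phi_A$ which is invariant under the obvious involution goes from a
space of dimension $6\cdot15+3\cdot12=126$ to a space of dimension $56+36=92$. Its
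kernel contains $\fsl_2\oplus\fsl_6$, of dimension $38$. So $e\ge92-88=4$. \qed

\medskip\noindent {\it Question}. Is every Ulrich bundle of rank nine on a smooth
cubic of dimension six, seven or eight self-dual? Does every smooth cubic
sevenfold carry a self-dual one?

\subsection{Eightfolds}

A smooth cubic fourfold with an Ulrich bundle of rank two is Pfaffian, hence
rational. Here is the octonionic version of this statement.

\begin{theo}\label{eight}
A smooth cubic eightfold has only finitely many self-dual Ulrich bundles of rank
nine, and they are infinitesimally rigid. If it has one, it is rational.
\end{theo}

\proof By Theorem \ref{main} such a bundle is some $\cE_A$. The ideal of the
Cayley plane is generated by the derivatives of $\Det$, and its coordinate ring is
Cohen-Macaulay of dimension $17$. Since $\PP(A(L))$ does not meet the Cayley plane,
its $17$ equations form a regular sequence. So the Hilbert series of $R$ is
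$$(1-t)^{17}(1+27t+351t^2+3003t^3+\cdots)=1+10t+28t^2+28t^3+\cdots$$
The kernel of $d\Phi_A$ has dimension $270-220+28=78$, and $H^1(\End\cE_A)=0$ by
Proposition \ref{end}. Every $G$-orbit in $\Phi^{-1}(F)$ is then open, which
implies finiteness.

The smooth eight dimensional sections of $\cC$ form an irreducible family, whose
general member is rational \cite[Theorem 6.1]{im}. Rationality specializes in
smooth projective families \cite{kt}, so all the members are rational. \qed

\subsection{Fourfolds}

Let $X$ be a smooth cubic fourfold, and let $\cU$ be the moduli space of stable
Ulrich bundles $\cE=\cV(1)$ of rank nine with $c_2(\cV)=3h^2$. It is smooth of
dimension $56$, see \cite{fk}. By \cite[Theorem 4.3]{km} it has a symplectic form
$$\alpha(a,b)=\int_X\tr(\mathrm{At}_\cV\circ a\circ b)\wedge\Omega,$$
where $\mathrm{At}$ is the Atiyah class and $\Omega$ generates $H^{3,1}(X)$. Faenzi
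and Kim observe that for $X$ general, $\cU$ contains a $28$ dimensional family of
Cartan bundles, and they ask whether it is Lagrangian \cite[Introduction]{fk}.

\begin{coro}\label{lagr}
The set of stable Cartan bundles on $X$ is the fixed locus of the antisymplectic
involution $\iota:\cE\mapsto\cE^\vee(2)$ of $\cU$. In particular, when it is not
empty, it is a smooth closed Lagrangian subvariety.
\end{coro}

\proof A stable self-dual bundle of rank nine is orthogonal, so the description of
the fixed locus is Theorem \ref{main}. The differential of $\iota$ is
$a\mapsto-a^t$, and $\mathrm{At}_{\cV^\vee}=-\mathrm{At}_\cV^t$. Since $a$ and $b$
have odd degree,
$$-\tr(\mathrm{At}_\cV^t\circ a^t\circ b^t)=\tr(\mathrm{At}_\cV\circ b\circ a).$$
Therefore $\iota^*\alpha(a,b)=\alpha(b,a)=-\alpha(a,b)$. \qed

\subsection{Symmetric matrices}

We conclude by showing that the Hessian of the Cartan cubic is universal among
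symmetric linear matrix factorizations of order $27$, provided that the cubic is
not too singular.

\begin{coro}\label{matrix}
Let $F$ be a cubic form on a vector space $L$ of any dimension, whose singular
locus has codimension at least seven in $L$. Let $B$ be a symmetric matrix of
order $27$ of linear forms on $L$, such that $BB'=F\cdot\mathrm{Id}$ for some
polynomial matrix $B'$. Then there is a linear map $A:L\ra J$ such that
$F=\Det\circ A$, and $B$ is the matrix of $\delta\circ A$ in some basis of $J$.
\end{coro}

\proof Let $L_0\subset L$ be a general subspace of dimension seven. It defines a
smooth fivefold $X$, on which the cokernel of $B$ is an Ulrich bundle $\cE$ of
rank nine, self-dual since $B$ is symmetric. By Theorem \ref{main},
$\cE\simeq\cE_{A_0}$ for some $A_0:L_0\ra J$. Minimal resolutions are unique, so
in a suitable basis $B_{|L_0}=\gamma\cdot(\delta\circ A_0)$ with
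$\gamma\in GL(J^\vee)$. By symmetry this is also $(\delta\circ A_0)\cdot\gamma^t$.
So $\gamma$ induces an endomorphism of the simple bundle $\cE$, and must be a
scalar. We may suppose that $B_{|L_0}=\delta\circ A_0$.

Along $X$, the matrix $B'$ induces a non degenerate form $\Sym^2\cE\ra\cO(2)$. Let
$\theta\in H^0((\Sym^2\cE)(-2))$ be the inverse form. Up to a scalar it only
depends on $\cE$. Let $W\subset\Sym^2J^\vee$ be the space of tensors whose image
in $H^0(\Sym^2\cE)$ is $f\theta$, for some quadric $f$ on $L_0$. Differentiating
$BB'=F\cdot\mathrm{Id}$ in a direction $y\in L$, we get
$$B'\,B(y)\,B'=(\partial_yF)\,B'\qquad\text{on }X .$$
Hence $B(L)\subset W$. For the same reason $\delta(J)\subset W$.

We claim that $\dim W\le27$. By (\ref{period}), the kernel of the map
$W\ra\Sym^2L_0^\vee$ given by $f$ is a quotient of $H^1(\wedge^2\cV(-1))$, so its
dimension is at most $\dim\ker q$. In the same sequence, $\theta$ is mapped to a
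non zero element of $H^2(\wedge^2\cV(-3))=R_0$, since
$\mathbb{H}^0(C^\bullet(-2))=0$. Thus $f\theta$ can come from $\Sym^2J^\vee$ only
if $f$ vanishes in $R_2$, that is, if $f\in q(J)$. The claim follows.

So $W=\delta(J)$, and $B=\delta\circ A$ for a linear map $A$ extending $A_0$.
Taking determinants, we see that $\Det\circ A$ is proportional to $F$. They
coincide on $L_0$, so they are equal. \qed

\end{document}
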